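\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tv}{Tv}

\title{Tverberg-Type Theorems with Linear Bounds for Trees\\ and with Arbitrary Complexes as Nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Loera, Hogan, Oliveros, and Yang proved that every tree is the nerve of a partition of any large enough point set in general position in $\R^d$, $d\ge2$. Their bound on the number of points is a hypergraph Ramsey number. We show that $(d+1)(n-1)+1$ points suffice for every tree with $n$ nodes. This is within a factor of two of the optimum for every tree and every dimension. We also go beyond trees and cycles: every simplicial complex with $m$ facets is the nerve of a partition of any large enough set in general position in $\R^d$ when $d\ge m-1$, and this range of dimensions is best possible.
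\end{abstract}

\noindent{\em Math Subject Classification:} Primary 52A35. Secondary 52C10, 05E45.

\section{Introduction}

Our starting point is a classical result of combinatorial convexity.

\begin{theorem*}[Tverberg 1966 \cite{Tv}]
Any $(d+1)(n-1)+1$ or more points in $\R^d$ can be split into $n$ parts whose convex hulls have a common point. The case $n=2$ is \emph{Radon's lemma}.
\end{theorem*}

De Loera, Hogan, Oliveros, and Yang \cite{DHOY} asked which other intersection patterns can be forced in this way. We recall their terminology. The \emph{nerve} of a partition $S_1,\dots,S_n$ of a finite set $X\subset\R^d$ is the simplicial complex on $[n]=\{1,\dots,n\}$ whose faces are the sets $\sigma$ with $\bigcap_{v\in\sigma}\conv(S_v)\ne\emptyset$. A complex is \emph{partition induced} on $X$ if it is isomorphic to such a nerve. Graphs are regarded as complexes of dimension at most one. A set is in \emph{general position} if each of its subsets with at most $d+1$ points is affinely independent.

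\begin{definition}[\cite{DHOY}]
A complex $K$ is \emph{$d$-Tverberg} if, for some $N$, it is partition induced on every set of at least $N$ points in general position in $\R^d$. The least such $N$ is the \emph{Tverberg number} $\Tv(K,d)$.
\end{definition}

The main theorem of \cite{DHOY} says that trees and cycles are $d$-Tverberg for $d\ge2$. For a tree $T_n$ with $n$ nodes and a cycle $C_n$ with $n\geq 4$ nodes, it gives
\[
\Tv(T_n,d)\le R_{d+1}\big((d+1)(n-1)+1\big),\qquad
\Tv(T_n,2)\le\binom{4n-4}{2n-2}+1,
\]
and $\Tv(C_n,d)\le(d+1)n+4d$. Here $R_{d+1}$ is the two-color Ramsey number for $(d+1)$-tuples. For caterpillars the authors obtain $(d+1)(n-1)+1$. They ask whether this is the right number for trees, and whether some complex fails to be $d$-Tverberg for every $d$.

Two later papers enlarged the supply of examples. Oliveros and Torres \cite{OT} showed that triangle-free polygon-circle graphs are $2$-Tverberg, and that each bipartite graph is $d$-Tverberg for some $d$. Frick and Jeffs \cite{FJ} characterized the \emph{weakly} $d$-Tverberg complexes, for which points may be left out of the partition. They proved that a complex with $m$ facets is weakly $(m+1)$-Tverberg, and that it is $(m+1)$-Tverberg if it is a cone. They also constructed, for each $d$, a bipartite graph that is not $d$-Tverberg. The existence proofs in both papers use Ramsey-type theorems, and we know of no earlier polynomial bound for general trees, even in the plane.

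Our first result is that Tverberg's own number of points suffices for every tree.

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(A)] Every tree $T_n$ with $n$ nodes satisfies $\Tv(T_n,d)\le(d+1)(n-1)+1$.
\item[(B)] Every cycle $C_n$ with $n\ge4$ satisfies $\Tv(C_n,d)\le(d+1)n+1$.
\end{enumerate}
Both bounds hold under the weaker assumption that no three of the points are collinear.
\end{theorem}

The proof, in Section~\ref{sec:trees}, uses only Radon's lemma and uneven cuts of two separated planar sets. The next lemma, proved in the Appendix, strengthens the lower bound $2n$ of \cite{DHOY} when $d\ge3$. It shows that for $n\geq2$ both bounds of Theorem~\ref{main} are less than twice the true values.

\begin{lemma}\label{lower}
Let $K$ be a connected $d$-Tverberg complex with $n\ge2$ vertices, and let $\tau$ be the least number of vertices that meet all its edges. Then $\Tv(K,d)\ge(d+2)n/2$ if $d$ is even, and $\Tv(K,d)\ge(d+1)n/2+\tau$ if $d$ is odd.
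\end{lemma}

When almost all nodes are leaves, we close the gap asymptotically in the plane and in all odd dimensions. See Section~\ref{sec:leaves}.

\begin{theorem}\label{leaves}
Let $T_n$ be a tree with $n\ge3$ nodes, of which $i$ are not leaves.
\begin{enumerate}
\item[(A)] If $d\ge3$ is odd, then $\Tv(T_n,d)\le\frac{d+1}{2}(n+i)+O_d(\sqrt{ni})$.
\item[(B)] In the plane, $\Tv(T_n,2)\le2n+3i-2$.
\end{enumerate}
In both cases, if $d$ is fixed and $i=o(n)$, then $\Tv(T_n,d)=(\lfloor d/2\rfloor+1+o(1))\,n$.
\end{theorem}

Thus $(d+1)(n-1)+1$ is always an upper bound, but it can be about twice the exact value.

Our next result removes every restriction on the complex. It gives a negative answer to the second question of \cite{DHOY} mentioned above. It also improves the result of Frick and Jeffs in two ways: all points are used, and the dimension is optimal.

\begin{theorem}\label{all}
Let $K$ be a simplicial complex with $m\ge2$ facets, each with at most $r$ vertices. Then $K$ is $d$-Tverberg for every $d\ge m-1$, and
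\[
\Tv(K,d)\le(6m)^{3m}\big((d+1)(r-1)+1\big).
\]
For each $m\ge3$, some complex with $m$ facets is not $d$-Tverberg for any $d\le m-2$.
\end{theorem}

For sparse graphs the dimension need not grow with the size of the graph. Recall that a graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ later neighbors. Trees are $1$-degenerate and cycles are $2$-degenerate.

\begin{theorem}\label{degenerate}
Every triangle-free $k$-degenerate graph is $d$-Tverberg for all $d\ge2k+1$.
\end{theorem}

For instance, triangle-free planar graphs are $3$-degenerate, so they are $d$-Tverberg for all $d\ge7$. Theorems~\ref{all} and~\ref{degenerate} are proved in Section~\ref{sec:all}.

\section{A linear Tverberg theorem for Trees and Cycles}\label{sec:trees}

Let $X\subset\R^d$, $d\ge2$, be a finite set with no three points collinear. Fix a generic linear map $\pi:\R^d\to\R^2$, so that the images of the points have distinct second coordinates and no three of them are collinear. Words such as \emph{lower}, \emph{left}, and \emph{separated by a line} refer to these images. Radon's lemma is always applied in $\R^d$. If two subsets of $X$ are strictly separated by a line, then their convex hulls in $\R^d$ are disjoint.

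We will use the following planar form of the uneven ham-sandwich theorem of B\'ar\'any, Hubard, and Jer\'onimo \cite{BHJ} and Steiger and Zhao \cite{SZ}. A proof of the exact version we need is in the Appendix.

\begin{lemma}\label{cut}
Let $R$ and $B$ be finite planar sets, with $R$ strictly below and $B$ strictly above a horizontal line, and with no three points of $R\cup B$ collinear. For all integers $0<r<|R|$ and $0\le b\le|B|$, some non-horizontal line avoids $R\cup B$ and has exactly $r$ points of $R$ and $b$ points of $B$ on its left.
\end{lemma}

\subsection{Proof of Theorem~\ref{main} (A)}

As in the proof for caterpillars in \cite{DHOY}, each edge comes from a Radon partition of one old point and $d+1$ new points. The difficulty with a general tree is that several branches must grow at once without meeting. We handle this with cuts in two directions. A horizontal cut separates a node from its grandchildren and their descendants, and the cuts of Lemma~\ref{cut} separate its branches from each other.

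\begin{lemma}\label{rooted}
Let $T$ be a tree with $n$ nodes and root $v$. Let $P,Y\subset X$, where $P\ne\emptyset$, every point of $P$ is lower than every point of $Y$, and $|Y|\ge(d+1)(n-1)$. Then $P\cup Y$ has a partition $(S_u)_{u\in T}$ with nerve $T$ and with $P\subset S_v$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, take $S_v=P\cup Y$. Otherwise let $c_1,\dots,c_k$ be the children of $v$. Let $T^j$ be the subtree rooted at $c_j$, and let $n_j$ be its number of nodes.

Let $R$ consist of the lowest $(d+1)k$ points of $Y$, and put $B=Y\setminus R$. Then
\[
|B|\ge(d+1)(n-1-k)=\sum_{j=1}^k(d+1)(n_j-1).
\]
Apply Lemma~\ref{cut} $k-1$ times, each time removing the points to the left of the line. This gives partitions $R=R_1\cup\dots\cup R_k$ and $B=B_1\cup\dots\cup B_k$ such that
\[
|R_j|=d+1,\qquad |B_j|\ge(d+1)(n_j-1),
\]
and any two of the sets $R_j\cup B_j$ are strictly separated by a line. Some $B_j$ may be empty.

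Fix $p\in P$. By Radon's lemma, $R_j\cup\{p\}$ splits into two nonempty sets $P_j$ and $Q_j$ whose convex hulls meet. We name them so that $p\in P_j$; then $Q_j\subset R_j$. Every point of $Q_j$ is lower than every point of $B_j$. By induction, $Q_j\cup B_j$ has a partition $(S_u)_{u\in T^j}$ with nerve $T^j$ and with $Q_j\subset S_{c_j}$. Finally set
\[
S_v=P\cup P_1\cup\dots\cup P_k.
\]
These sets form a partition of $P\cup Y$. We check all pairs of parts.
\begin{itemize}
\item The hulls of $S_v$ and $S_{c_j}$ meet, because $P_j\subset S_v$ and $Q_j\subset S_{c_j}$.
\item If $u\in T^j$ and $u\ne c_j$, then $S_u\subset B_j$, while $S_v\subset P\cup R$. A horizontal line separates these two parts.
\item If $u\in T^j$ and $w\in T^l$ with $j\ne l$, then $S_u\subset R_j\cup B_j$ and $S_w\subset R_l\cup B_l$. These parts are also separated.
\item Pairs within one subtree $T^j$ behave correctly by induction.
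\end{itemize}
So the $1$-skeleton of the nerve is $T$. Since $T$ has no triangles, the nerve has no larger faces.
\end{proof}

If $|X|\ge(d+1)(n-1)+1$, let $P$ consist of the lowest point of $X$ and put $Y=X\setminus P$. Lemma~\ref{rooted} now gives Theorem~\ref{main} (A). \qed

\subsection{Proof of Theorem~\ref{main} (B)}

We follow the construction by sectors from \cite{DHOY}. Using Lemma~\ref{cut} in place of an equipartition avoids the loss from rounding.

Suppose $|X|\ge(d+1)n+1$. Take a horizontal line that avoids the points and has exactly $2d+3$ of them below it. At least $(d+1)(n-2)$ points lie above it. By Lemma~\ref{cut}, a second line has exactly $d+2$ of the lower points and $d+1$ of the upper points on its left. After a small translation of the second line, the crossing point $o$ lies on no line through two of the points.

The four quadrants at $o$ contain $d+2$, $d+1$, $d+1$, and at least $(d+1)(n-3)$ points. Divide the last quadrant by rays from $o$ into $n-3$ sectors with at least $d+1$ points each. We obtain closed sectors $W_1,\dots,W_n$ in cyclic order, with no point on their boundaries. Let $X_j$ be the set of points of $X$ that project into $W_j$. We number the sectors so that $|X_1|=d+2$, and we read indices modulo $n$. Two consecutive sectors lie in one quadrant or in two adjacent quadrants. Hence the interior $V_j$ of $W_j\cup W_{j+1}$ is convex.

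Let $X_1=A_1\cup B_1$ be a Radon partition. For $j=2,\dots,n$ in turn, choose $p_j\in B_{j-1}$ and take a Radon partition of $X_j\cup\{p_j\}$. Write it as $A_j\cup\{p_j\}$ and $B_j$, where $X_j=A_j\cup B_j$ and $B_j\ne\emptyset$. The sets $S_j=B_j\cup A_{j+1}$ form a partition of $X$.

The $j$-th Radon partition shows that the hulls of $S_{j-1}$ and $S_j$ meet, for every $j$. Moreover, $\conv(S_j)$ projects into $V_j$, and $V_j\cap V_l=\emptyset$ when $j$ and $l$ are distinct and not cyclically consecutive. So the $1$-skeleton of the nerve is $C_n$. Since $n\ge4$, it has no triangles and equals the nerve. \qed

\section{Sharper Tverberg Numbers of Trees with Many Leaves}\label{sec:leaves}

We first treat stars, and then insert them into the induction of Lemma~\ref{rooted}. Write $s_d(\ell)$ for the Tverberg number in $\R^d$ of the star with a center and $\ell\ge1$ leaves, and put $s_d(0)=0$.

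\subsection{Stars in odd dimensions}

We need a theorem of Clarkson and Shor \cite{CS}. A set of $t$ points in general position in $\R^d$ has $O_d(t^{\lfloor d/2\rfloor}j^{\lceil d/2\rceil})$ nonempty subsets of size at most $j$ that can be strictly separated from the other points by a hyperplane.

\begin{lemma}\label{star}
For odd $d\ge3$ there is a constant $C_d$ such that $s_d(\ell)\le\frac{d+1}{2}\ell+C_d\sqrt{\ell}$.
\end{lemma}

\begin{proof}
Put $k=(d+1)/2$. Let $X$ be a set of $N$ points in general position, and put $t=\lceil\sqrt N\rceil$. Order $X$ uniformly at random. Let $Z$ consist of the first $t$ points, and group the points that follow into $\lfloor(N-t)/k\rfloor$ blocks of size $k$. Two blocks together have $d+1$ points, which are affinely independent. Hence different blocks have disjoint convex hulls.

Call a block $A$ \emph{bad} if $\conv(A)\cap\conv(Z)=\emptyset$. Conditionally on the set $A\cup Z$, the block $A$ is a uniformly random $k$-subset of it. Since $\lfloor d/2\rfloor=k-1$, the Clarkson--Shor theorem shows that $A$ is bad with probability
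\[
O_d\big((t+k)^{k-1}\big)\Big/\binom{t+k}{k}=O_d(1/t).
\]
So for some ordering, at least $N/k-c_d\sqrt N$ blocks are not bad, where $c_d$ depends only on $d$. If $C_d$ is large enough, this number is at least $\ell$ whenever $N\ge k\ell+C_d\sqrt\ell$. Use $\ell$ such blocks as the leaves and put all other points, including $Z$, into the center.
\end{proof}

\subsection{Proof of Theorem~\ref{leaves}}

Let $T^\circ$ be the tree formed by the $i$ non-leaves of $T_n$, and choose a root for it. Let $\ell_u$ be the number of leaves of $T_n$ adjacent to $u\in T^\circ$. If $U$ consists of a node of $T^\circ$ and all its descendants in $T^\circ$, put
\[
w(U)=(d+1)(|U|-1)+\sum_{u\in U}s_d(\ell_u).
\]
Let $\widehat U$ be $U$ together with the leaves of $T_n$ adjacent to it. We claim that, for $X$ in general position, the conclusion of Lemma~\ref{rooted} holds for $\widehat U$ as soon as $|Y|\ge w(U)$.

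We use induction on $|U|$. Let $v$ be the root of $U$, and let $U^1,\dots,U^k$ be the subtrees of $U$ rooted at its children. Let $L$ consist of the lowest $s_d(\ell_v)$ points of $Y$. If $\ell_v\ge1$, partition $L$ so that the nerve is a star with $\ell_v$ leaves. Add the central part to $P$, and use the other parts for the leaves at $v$.

The set $Y\setminus L$ lies above the enlarged set $P$ and has at least $(d+1)k+\sum_jw(U^j)$ points. If $k=0$, let $S_v$ consist of these points and the enlarged $P$. Otherwise apply the construction of Lemma~\ref{rooted} to the enlarged $P$ and $Y\setminus L$, now with $|B_j|\ge w(U^j)$, and use the induction hypothesis for each $\widehat{U^j}$.

The hulls of the leaves at $v$ are pairwise disjoint and meet $\conv(S_v)$. They miss the hulls of all remaining parts, because those parts lie above $L$. This proves the claim.

Taking for $P$ the lowest point of $X$, we obtain
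\[
\Tv(T_n,d)\le(d+1)(i-1)+1+\sum_{u\in T^\circ}s_d(\ell_u).
\]
We have $\sum_u\ell_u=n-i$, and $\sum_u\sqrt{\ell_u}\le\sqrt{ni}$ by the Cauchy--Schwarz inequality. Part (A) follows from Lemma~\ref{star}. Part (B) follows from the planar value $s_2(\ell)=2\ell+2$ for $\ell\ge1$, proved in \cite{DHOY}. The matching lower bound for $i=o(n)$ is Lemma~\ref{lower}. \qed

\section{A Tverberg theorem for Arbitrary Complexes}\label{sec:all}

Both proofs in this section first realize the complex on a subset and then distribute the other points. As in \cite{DHOY} and \cite{OT}, we distribute them one half-space at a time. The next lemma gives a condition under which this also preserves non-faces with more than two vertices.

\begin{lemma}\label{extend}
Let $K$ be a complex with vertex set $[n]$, and let $A_1,\dots,A_n$ be disjoint subsets of a finite set $X\subset\R^d$. Let $f_1,\dots,f_n$ be affine functions on $\R^d$. Suppose that:
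\begin{enumerate}
\item[(i)] $\bigcap_{v\in\sigma}\conv(A_v)\ne\emptyset$ for every nonempty face $\sigma$ of $K$;
\item[(ii)] $f_v\le0$ on $A_v$ for every $v$;
\item[(iii)] if $\sigma$ is a minimal non-face of $K$ and $z=\max\sigma$, then $\sum_{v\in\sigma\setminus\{z\}}f_v>0$ on $A_z$.
\end{enumerate}
Then $K$ is partition induced on $X$.
\end{lemma}

\begin{proof}
Add each point $x\in X\setminus\bigcup_vA_v$ to the part of the first $v<n$ with $f_v(x)\le0$. If there is no such $v$, add it to the part of $n$. Call the resulting parts $S_v\supset A_v$. By (i), every face of $K$ belongs to their nerve.

Let $\sigma$ be a minimal non-face, so that $|\sigma|\ge2$. Put $z=\max\sigma$ and $g=\sum_{v\in\sigma\setminus\{z\}}f_v$. Each $v\in\sigma\setminus\{z\}$ is less than $n$, so $f_v\le0$ on $S_v$. Hence $g\le0$ on $\bigcap_{v\in\sigma\setminus\{z\}}\conv(S_v)$.

On the other hand, $g>0$ on $A_z$ by (iii). Also $g>0$ on $S_z\setminus A_z$, since there $f_v>0$ for all $v<z$. Thus $g>0$ on $\conv(S_z)$, and $\sigma$ is not in the nerve.
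\end{proof}

\subsection{Proof of Theorem~\ref{all}}

We use one group of points for each facet, as in \cite{FJ}. There the groups are consecutive pieces of a sequence obtained from Ramsey's theorem. We need groups that behave like tiny clusters at the vertices of a simplex, so that the functions in Lemma~\ref{extend} can be written down. The lemma that provides them is a metric relative of the same-type lemma of B\'ar\'any and Valtr \cite{BV}. We derive it from the following result.

\begin{theorem*}[Forster \cite{Fo}]
Let $y_1,\dots,y_N\in\R^m$, $N\ge m$, be vectors of which any $m$ are linearly independent. There is an invertible matrix $M$ such that the unit vectors $u_l=My_l/\|My_l\|$ satisfy
$\frac1N\sum_l\langle a,u_l\rangle^2=\|a\|^2/m$ for all $a\in\R^m$.
\end{theorem*}

\begin{lemma}\label{clusters}
Let $m\ge2$ and $d\ge m-1$, and let $X\subset\R^d$ be a set of $N\ge m$ points in general position. There are affine functions $\xi_1,\dots,\xi_m$, weights $\omega(x)>0$ for $x\in X$, and disjoint sets $X_1,\dots,X_m\subset X$, each with at least $N/(6m)^{3m}$ points, such that
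\[
\left|\frac{\xi_i(x)}{\omega(x)}-\delta_{ij}\right|\le\frac1{4m^2}
\qquad\text{for all $i,j\in[m]$ and all $x\in X_j$.}
\]
Here $\delta_{ij}$ is the Kronecker delta.
\end{lemma}

\begin{proof}
Let $\varphi:\R^d\to\R^{m-1}$ be a generic linear map. Since $m\le d+1$, any $m$ of the vectors $(\varphi(x),1)$, $x\in X$, are linearly independent. Take $M$ from Forster's theorem and put
\[
\Phi(x)=M(\varphi(x),1),\qquad \omega(x)=\|\Phi(x)\|,\qquad u_x=\Phi(x)/\omega(x).
\]

Let $\eta=1/(8m^{5/2})$. By the usual volume estimate, a maximal $(\eta/2)$-separated subset of the unit sphere of $\R^m$ has $L\le(1+4/\eta)^m\le(33m^{5/2})^m$ points. Assigning each point of the sphere to a nearest one divides the sphere into $L$ cells of diameter at most $\eta$.

Call a cell \emph{heavy} if it contains $u_x$ for at least $N/(4mL)$ points $x$. Let $H$ be the set of vectors $u_x$ in heavy cells. At most $N/(4m)$ of the vectors lie outside $H$, so Forster's identity gives
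\[
\frac{\|a\|^2}{m}\le\max_{u\in H}\langle a,u\rangle^2+\frac{\|a\|^2}{4m}
\qquad\text{for all }a\in\R^m.
\]
Therefore $\|a\|\le2\sqrt m\,\max_{u\in H}|\langle a,u\rangle|$. In particular, $H$ spans $\R^m$.

Choose $h_1,\dots,h_m\in H$ maximizing $|\det(h_1,\dots,h_m)|$, and let $a_1,\dots,a_m$ be the dual basis. By Cramer's rule, $|\langle a_i,u\rangle|\le1$ for all $u\in H$. Hence $\|a_i\|\le2\sqrt m$.

Put $\xi_i=\langle a_i,\Phi\rangle$, and let $X_j$ be the set of points $x$ for which $u_x$ lies in the cell of $h_j$. For $x\in X_j$,
\[
\left|\frac{\xi_i(x)}{\omega(x)}-\delta_{ij}\right|=|\langle a_i,u_x-h_j\rangle|\le2\sqrt m\,\eta=\frac1{4m^2}.
\]
These inequalities also force the sets $X_j$ to be disjoint. Finally, $|X_j|\ge N/(4mL)$ and $4mL\le6^m(33m^{5/2})^m\le(6m)^{3m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $F_1,\dots,F_m$ be the facets of $K$, and let $X$ be in general position with $|X|\ge(6m)^{3m}((d+1)(r-1)+1)$. Apply Lemma~\ref{clusters}. By Tverberg's theorem, each $X_j$ splits into parts $X_{j,v}$, $v\in F_j$, whose convex hulls have a common point. Put $A_v=\bigcup_{j:\,v\in F_j}X_{j,v}$. Then condition (i) of Lemma~\ref{extend} holds.

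Set $\theta=1/(2m)$ and
\[
f_v=\sum_{j:\,v\notin F_j}\xi_j-\theta\sum_{j:\,v\in F_j}\xi_j.
\]
All coefficients have absolute value at most one, and $m/(4m^2)=\theta/2$. So for $x\in X_j$,
\begin{equation}\label{values}
-\frac{3\theta}2\le\frac{f_v(x)}{\omega(x)}\le-\frac\theta2\quad\text{if }v\in F_j,
\qquad\qquad
\frac{f_v(x)}{\omega(x)}\ge1-\frac\theta2\quad\text{if }v\notin F_j.
\end{equation}
The first estimate gives condition (ii).

For (iii), let $\sigma$ be a minimal non-face and $z=\max\sigma$. For each $v\in\sigma$, some facet meets $\sigma$ in exactly $\sigma\setminus\{v\}$. These facets are distinct, so $|\sigma|\le m$. Now let $x\in A_z$. Then $x\in X_j$ for some $j$ with $z\in F_j$. Since $\sigma\not\subset F_j$, at least one vertex of $\sigma\setminus\{z\}$ lies outside $F_j$. By \eqref{values},
\[
\sum_{v\in\sigma\setminus\{z\}}\frac{f_v(x)}{\omega(x)}\ge1-\frac\theta2-(m-2)\frac{3\theta}2>1-\frac{3m\theta}2=\frac14.
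\]
Lemma~\ref{extend} now shows that $K$ is partition induced on $X$.

For the last assertion, take the boundary of the $(m-1)$-simplex, which has $m$ facets. If it were the nerve of $m$ convex sets in $\R^d$ with $d\le m-2$, any $d+1$ of the sets would intersect. By Helly's theorem all $m$ would intersect, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{degenerate}}

Call a sequence of points in $\R^d$ \emph{alternating} if all its $(d+1)$-term subsequences have the same nonzero orientation. Points taken in order on the moment curve are an example. Coloring tuples by orientation shows that any $R_{d+1}(t)$ points in general position contain an alternating sequence of length $t$.

We use the standard description of Radon partitions of such sequences (see \cite{Br}):
\begin{itemize}
\item[$(*)$] Two disjoint subsets of an alternating sequence have intersecting convex hulls if and only if some subsequence of $d+2$ points belongs alternately to one and to the other.
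\end{itemize}
The construction below adapts the one for bipartite graphs in \cite{OT}.

Let the graph have vertex set $[n]$ and edge set $E$, with each vertex having at most $k$ larger neighbors. Let $X$ be large enough to contain an alternating sequence of length $n+(d+2)|E|$. Cut this sequence into consecutive intervals $I_1,\dots,I_n$. The interval $I_w$ consists of a single point, followed by one block $B_{vw}$ of $d+2$ consecutive points for each neighbor $v<w$ of $w$. Put the single point into $A_w$, and divide each $B_{vw}$ between $A_v$ and $A_w$ by a Radon partition. Then condition (i) of Lemma~\ref{extend} holds.

For each vertex $v$ let
\[
U_v=I_1\cup\dots\cup I_v\cup\bigcup_{w>v,\ vw\in E}B_{vw}.
\]
This set is an initial interval together with at most $k$ further intervals. So membership in $U_v$ changes at most $2k+1\le d$ times along the sequence. By $(*)$, some affine function $f_v$ is negative on $U_v$ and positive on the rest of the sequence. Since $A_v\subset U_v$, condition (ii) holds.

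The graph has no triangles, so its minimal non-faces are the non-adjacent pairs $v<z$. For such a pair, $A_z$ lies in the union of $I_z$ and the blocks $B_{zw}$ with $w>z$. This union is disjoint from $U_v$. Hence $f_v>0$ on $A_z$, which is condition (iii). Lemma~\ref{extend} completes the proof. \qed

\section{Concluding remarks and open problems}

We have determined the Tverberg number of every tree to within a factor of two, and the least dimension that works for all complexes with a given number of facets. We have not determined the exact Tverberg numbers of trees, nor their leading constant outside the cases in Theorem~\ref{leaves}. The following questions remain.

\begin{enumerate}
\item Is $\Tv(T_n,d)=(d/2+O(1))\,n$ for all trees, with an absolute implied constant? We do not know this for paths. By Lemma~\ref{lower} and $(*)$, a positive answer requires most points of a typical part to take part in both of its intersections. Our construction reuses only one point of each part.
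\item Does the asymptotic formula of Theorem~\ref{leaves} hold in even dimensions $d\ge4$? The proof of Lemma~\ref{star} fails there, because two simplices with $d/2+1$ vertices each can cross.
\item Can the factor $(6m)^{3m}$ in Theorem~\ref{all} be replaced by a polynomial in $m$?
\item Is every weakly $d$-Tverberg complex $d$-Tverberg? By Theorem~\ref{all}, a counterexample needs at least $d+2$ facets.
\end{enumerate}

\section{Appendix: Proofs of two auxiliary lemmas}

The first proof is a count on the moment curve. A bound of the same kind is known for Reay's relaxation of Tverberg's theorem \cite{Asada}.

\begin{proof}[Proof of Lemma~\ref{lower}]
Consider a partition, with nerve $K$, of $N$ points on the moment curve. By $(*)$, for each edge of $K$ both parts have at least $\lfloor(d+2)/2\rfloor$ points, and one of them has at least $\lceil(d+2)/2\rceil$ points. Every vertex lies on an edge, so $N\ge(d+2)n/2$ when $d$ is even.

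When $d$ is odd, every part has at least $(d+1)/2$ points. The vertices whose parts are larger than this meet every edge, so there are at least $\tau$ of them. Hence $N\ge(d+1)n/2+\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cut}]
Take the horizontal line to be $y=0$. A point $(x,y)$ is to the left of the line $x-ty=s$ when $x-ty<s$. Let $\rho_1(t)\le\rho_2(t)\le\cdots$ be the values of $x-ty$ on $R$, and let $\beta_1(t)\le\beta_2(t)\le\cdots$ be its values on $B$. These are continuous functions of $t$, and two of them coincide for only finitely many $t$. As $t\to\pm\infty$, every $\rho_j(t)$ tends to $\pm\infty$ and every $\beta_j(t)$ tends to $\mp\infty$.

If $b=0$, take $t$ very negative. If $b=|B|$, take $t$ very positive. In either case any $s$ with $\rho_r(t)<s<\rho_{r+1}(t)$ works.

Otherwise, by the intermediate value theorem, the intervals $[\rho_r(t),\rho_{r+1}(t)]$ and $[\beta_b(t),\beta_{b+1}(t)]$ have the same midpoint for some $t=t_0$. They are not both single points, since then four points would be collinear. So the midpoint lies in the interior of at least one of them. For $t\ne t_0$ close to $t_0$, both intervals therefore have nonempty interiors, and these interiors meet. Any $s$ in both interiors gives the required line.
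\end{proof}

\end{document}
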